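\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nosep}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\FL}{\mathbf{FL}}
\newcommand{\CJ}{\mathrm{CJ}}
\newcommand{\CM}{\mathrm{CM}}

\begin{document}

\title[The decision problem for free lattices]{One block of quantifiers is decidable in every free lattice, and two are not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is an algorithm that decides whether a finite system of equations and inequations with constants has a solution in a free lattice of given rank. This is the lattice counterpart of Makanin's theorem on the existential theory of a free group. The difficulty lies in finite rank, where the answer depends on the rank and on the infinitely many covers of the lattice. We bound the depth of a smallest solution by means of a structure theorem: $\FL(n)$ is partitioned into finitely many intervals, and each of them that is not a single point contains pairs $u\not\le v$ with $u$ arbitrarily near its bottom and $v$ arbitrarily near its top.

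The result cannot be extended to a second block of quantifiers. The $\exists\forall$-theory of every infinite free lattice is undecidable, even without constants.
\end{abstract}

\maketitle

\section{The question, its background, and the answer}

Whitman \cite{W1} showed how to compare two given elements of the free lattice $\FL(X)$. Many later questions ask instead whether \emph{unknown} elements exist, and each has needed a method of its own. Is there an element strictly between $u$ and $v$ \cite{McK,FN}? Is there a copy of a given finite lattice \cite{Nation}? Does a given interval contain a copy of $\FL(3)$ \cite{Tschantz}? Two more arise in DeMeo and Freese's solution of Dean's problem \cite{DF}. One asks for a self-embedding of $\FL(9)$ that carries one given triple to another, and the other for a proper self-embedding of $\FL(3)$ that fixes three given elements. All of these are instances of one problem.

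\begin{quote}
\textbf{The existential problem.} Given finitely many conditions $s=t$ and $s\ne t$, where $s$ and $t$ are lattice terms in unknowns and the generators, decide whether they have a common solution in $\FL(X)$.
\end{quote}

We solve this problem, and show that the next one in the quantifier hierarchy has no solution.

\begin{lettered}\label{thm:A}
The existential theory of $\FL(X)$, with constants for the generators, is decidable. One algorithm serves for all $X$, given the number of generators or the information that it is infinite.
\end{lettered}

\begin{lettered}\label{thm:B}
If $|X|\ge 3$, the $\exists\forall$-theory of $\FL(X)$ without constants is undecidable.
\end{lettered}

\subsection{Why finite rank is the hard case}

Nation and Paolini proved that the existential theory \emph{without constants} is decidable \cite{NP2} and that the full theory is not \cite{NP3}. Without constants the rank is irrelevant, because $\FL(3)$ contains $\FL(\omega)$. It is also irrelevant for equations alone, because $\FL(X)$ is a retract of each free lattice on more generators. In both settings a solution may use as many fresh generators as it likes.

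When constants and inequations occur together, this resource disappears. Every element of $\FL(\{x,y,z\})$ is above $x$ or below $y\vee z$, whereas a fresh generator is neither. By Day's theorem \cite{Day}, every nontrivial interval of $\FL(n)$ contains a cover, and each cover imposes a further constraint of this kind. We know of no earlier algorithm even for deciding whether two unary polynomials define the same function on $\FL(3)$.

\subsection{An outline of the proof}

Theorem~\ref{thm:A} follows from a computable bound on the depth of a smallest solution (Theorem~\ref{thm:D}). The proof has three parts.

\begin{enumerate}[label=(\arabic*)]
\item \emph{A substitute for fresh generators.} There is a congruence of finite index on $\FL(n)$ in whose nontrivial classes one can find $u\not\le v$ with $u$ as near the bottom, and $v$ as near the top, as one likes (Theorem~\ref{thm:C}, Corollary~\ref{cor:markers}). So non-inequalities inside a class can be created by arbitrarily small perturbations.
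\item \emph{Restoring the equations.} Between a join-preserving map and a larger meet-preserving map there is a map that preserves both operations and is not much deeper (Proposition~\ref{prop:between}).
\item \emph{Shrinking a solution.} The remaining non-inequalities run from a lower class to a higher one. There are finitely many classes, so a recursion on the classes sorts the subterms of any solution into boundedly many types. From the types alone we rebuild the two maps needed in (2).
\end{enumerate}

\subsection{The comparison with free groups}

Dean's problem is the lattice form of Takahasi's chain condition for free groups \cite{DF}. Theorem~\ref{thm:A} is the lattice form of Makanin's theorem \cite{Mak1,Mak2}, although the proofs have nothing in common. For free groups Kharlampovich and Myasnikov went on to the full theory \cite{KM}. Theorem~\ref{thm:B} locates the point at which lattices part company with groups.

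\subsection{What is new and what is borrowed}

Theorems~\ref{thm:A} to~\ref{thm:D} are new to our knowledge. The constant-free case of Theorem~\ref{thm:A} is the main theorem of \cite{NP2}, which we do not use. Bounded homomorphisms are due to McKenzie and J\'onsson. The elements $\gamma(s)$ of Section~\ref{sec:structure} are the totally atomic elements of Freese and Nation (\cite{FN} and \cite[Chapter VI]{FJN}), and Theorem~\ref{thm:C} is in the spirit of Tschantz's theorem on infinite intervals \cite{Tschantz}. Correcting joins and meets by adjoining earlier terms is a device from the theory of projective lattices \cite{Kos,FNproj}. Replacing a subterm by a shorter one of the same type is the pumping argument for tree automata. Reading finite structures off canonical forms is the idea of \cite{NP3}; our contribution in Section~\ref{sec:two} is to do it with a single alternation.

\subsection{Plan}

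Section~\ref{sec:prelim} gathers the background. Sections~\ref{sec:structure}, \ref{sec:between} and~\ref{sec:small} carry out parts (1), (2) and (3). Section~\ref{sec:two} proves Theorem~\ref{thm:B}, and Section~\ref{sec:questions} closes with some questions.

\section{Preliminaries}\label{sec:prelim}

We refer to the monograph \cite{FJN} as FJN. Until the proof of Theorem~\ref{thm:A}, $X$ is finite, $n=|X|\ge3$, and $F=\FL(X)$ has least element $0$ and greatest element $1$.

\subsection{Terms and canonical form}

Terms may use joins and meets of any finite arity. The \emph{depth} of an element is the least depth of a term naming it. The elements of $F$ of depth at most $N$ form a finite set that can be listed. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item Whitman's condition (W) holds: if $\bigwedge v_i\le\bigvee w_j$, then some $v_i\le\bigvee w_j$, or $\bigwedge v_i$ is below some $w_j$. Meets of generators are join prime, and dually. For $\emptyset\ne S\subsetneq X$, each element satisfies exactly one of $v\ge\bigwedge S$ and $v\le\bigvee(X\setminus S)$ (FJN, Chapter I).
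\item Each element has a shortest term, its canonical form. A join of generators and canonical meets is canonical if and only if the joinands form an antichain and no meetand of one of these meets lies below the join. The canonical joinands of $v$ refine every representation of $v$ as a join. The duals hold (FJN, Theorems 1.17--1.19).
\item A finite family in a free lattice generates freely if and only if no member lies below the join, or above the meet, of the others. The lattice $\FL(3)$ contains $\FL(\omega)$ (FJN, Corollary 1.13 and Theorem 1.28).
\item An embedding between free lattices sends each canonical joinand of a proper join $v$, other than a generator, to a canonical joinand of the image of $v$, and dually (FJN, Lemma 9.13).
\end{enumerate}

The \emph{children} of a proper join are its canonical joinands, and those of a proper meet are its canonical meetands. They are shorter than their parent.

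For $S\subseteq X$, let $\bar v(S)\in\{0,1\}$ be the value of $v$ when $S$ is sent to $1$ and the other generators to $0$. Thus $\bar v$ is a monotone Boolean function. For $S\neq\emptyset$, $\bar v(S)=1$ means $\bigwedge S\le v$.

\subsection{Bounded quotients}

A \emph{bounded quotient} is a homomorphism $\pi$ of $F$ onto a finite lattice $B$ such that each class $\pi^{-1}(b)$ is an interval $[\beta(b),\alpha(b)]$. Any two have a common refinement. We need the following facts and their duals (FJN, Chapter II).

\begin{enumerate}[label=(B\arabic*)]
\item Boundedness is decidable, $\beta$ and $\alpha$ are computable, $\beta$ preserves joins, and $B$ is semidistributive.
\item The join irreducibles of $B$ can be given positive ranks so that the members of each minimal nontrivial join cover $C$ of a join irreducible $b$ have smaller rank than $b$. Moreover
\[
\beta(b)=\bigwedge\{x\in X:\pi(x)\ge b\}\wedge\bigwedge_C\bigvee\beta(C),
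\]
where $C$ runs over these covers.
\item (Day) If $u\not\le v$, then $\pi(u)\not\le\pi(v)$ for some bounded quotient $\pi$.
\end{enumerate}

An element is \emph{low} for $\pi$ if it is least in its class, and \emph{high} if it is greatest. It is \emph{compact} if it is low for some bounded quotient, and \emph{cocompact} if it is high for some. Low and high elements stay so under refinement. By (B3), $w$ is compact exactly when $\{y:w\not\le y\}$ is a finite union of principal ideals. In particular the generators are compact and cocompact.

\subsection{Low and high elements}

Fix a bounded quotient in which each generator is alone in its class. Let $\mathcal J$ consist of $0$, with rank $0$, and the elements $\beta(b)$ with $b$ join irreducible, each with the rank of $b$. A low element is a join of members of $\mathcal J$. Its \emph{rank} is the least $k$ for which members of rank at most $k$ suffice. For $j\in\mathcal J$ let $j^\circ$ be the join of the members of smaller rank below $j$, with $0^\circ=0$.

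\begin{lemma}\label{lem:low}
\begin{enumerate}[label=(\alph*)]
\item Each $j\in\mathcal J$ is a meet of generators and low elements of smaller rank.
\item For each $j\in\mathcal J$ there is a nonempty $S_j\subseteq X$ such that $\bigwedge S_j\le j\le x\vee j^\circ$ for all $x\in S_j$.
\item Let $V=v_1\wedge\dots\wedge v_r\le L$, where $L$ is low and no $v_i$ is below $L$. Then there is $j\in\mathcal J$, of rank at most that of $L$, with $V\le j\le L$ and such that for each $x\in S_j$ some $v_i$ is below $x\vee j^\circ$.
\item If $v_1\wedge\dots\wedge v_r\le u$ and $u$ is low, then $u$ is above a meet of low elements each of which is above some $v_i$. The same holds with ``high'' in place of ``low''.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is (B2).

For (b), take $S_0=X$. If $j=\beta(b)$, let $b_*$ be the lower cover of $b$. By semidistributivity there is a largest $\kappa\ge b_*$ with $\kappa\not\ge b$. Put $S_j=\{x:\pi(x)\not\le\kappa\}$. This set is nonempty, and $\bigwedge S_j\le j$ by (F1). For $x\in S_j$ we have $b\le\pi(x)\vee b_*$. If this cover is trivial, then $j\le x$. Otherwise refine it to a minimal cover $C$. Each member of $\beta(C)$ is below $x$ or below $j^\circ$, and $j\le\bigvee\beta(C)$.

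For (c), (W) puts $V$ below a joinand of $L$. Choose $j\in\mathcal J$ of least rank with $V\le j\le L$, and apply (W) to $V\le x\vee j^\circ$. Since $V$ is below no member of smaller rank under $j$, either some $v_i\le x\vee j^\circ$ or $V\le x$. In the second case some $v_i\le x$.

For (d), note that by (a) a low element is named by a term all of whose subterms are low, and dually a high element by a term all of whose subterms are high. Induct on that term, using primeness at generators and (W) at joins.
\end{proof}

Dually we have a ranked set $\mathcal M$ of high elements and, for $m\in\mathcal M$, a set $N_m\subseteq X$ with
\[
y\wedge m^\circ\le m\le\textstyle\bigvee N_m\qquad(y\in N_m).
\]
Here $m^\circ$ is the meet of the members of smaller rank above $m$. By the \emph{meetands} of $y\wedge m^\circ$ we mean $y$ and these members.

\section{Cocompact elements below compact ones}\label{sec:structure}

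In this section $U$ is always cocompact and $L$ compact. The proofs of Lemmas~\ref{lem:meets} to~\ref{lem:generator} take place in a bounded quotient for which $U$ is high, $L$ is low, and the generators are alone in their classes.

\subsection{Three lemmas}

Write $v\Rightarrow w$ if $v\le U\le L$ implies $w\le L$, for all $U$ and $L$.

\begin{lemma}[meets]\label{lem:meets}
If $v_i\Rightarrow w_i$ for $i=1,\dots,r$, then $\bigwedge v_i\Rightarrow\bigwedge w_i$.
\end{lemma}

\begin{proof}
Let $\bigwedge v_i\le U\le L$. By Lemma~\ref{lem:low}(d), $U$ is above a meet of high elements, each above some $v_i$. By the same lemma, $L$ is above a meet of low elements, each above one of those high elements and hence above some $w_i$.
\end{proof}

\begin{lemma}[forced distributivity]\label{lem:dist}
Let $S,W\subseteq X$ be disjoint with $S\ne\emptyset$, and let $d$ lie in the sublattice generated by $X\setminus S$. Put $p=\bigwedge(S\cup W)$ and $q_s=\bigwedge(W\cup\{s\})$. Then
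\[
d\vee p\ \Rightarrow\ w:=\bigwedge_{s\in S}(d\vee q_s).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:low}(d) it suffices to show that if $m\in\mathcal M$ and $m\ge d\vee p$, then every low element above $m$ is above $w$. We induct on the rank of $m$. Since $p\le\bigvee N_m$, there is $y\in N_m\cap(S\cup W)$. Put $V=y\wedge m^\circ$, so that $p\le V\le m$. We show, by an inner induction on rank, that every low $L\ge V\vee d$ is above $w$. It is enough to find some $q_s$ below $L$.

If $y\le L$, there is such a $q_s$. If another meetand of $V$ is below $L$, the outer induction applies. Otherwise take $j$ from Lemma~\ref{lem:low}(c). If $S_j\subseteq W\cup\{y\}$, then $j$ is above some $q_s$. So let $x\in S_j\setminus(W\cup\{y\})$. Some meetand of $V$ is below the low element $x\vee j^\circ$. It is not $y$, because $y\ne x$ and $y\not\le L$. The outer induction therefore gives
\[
d\le w\le x\vee j^\circ .
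\]

Suppose $x\notin S$. Then $x$ is above no $q_s$, and it is not above $w$ since $w\ge p$. By (W) and the primeness of the $q_s$, either some $q_s\le j^\circ$ or $w\le j^\circ$. As $j^\circ\le L$, we are done.

Suppose $x\in S$. The endomorphism that sends $x$ to $0$ and fixes the other generators fixes $d$ and moves no element up. Hence $d\le j^\circ$, and so $j\ge V\vee d$. Write $j$ as in Lemma~\ref{lem:low}(a). Its low meetands of smaller rank are above $w$ by the inner induction. Its generator meetands are above $d\vee p$, so they belong to $S\cup W$ and each is above some $d\vee q_s$. Thus $w\le j\le L$.
\end{proof}

\begin{lemma}[a comparable generator]\label{lem:generator}
Let $W,Y\subseteq X$ be disjoint with $Y\neq\emptyset$. If $U\le L$, then for some $x\in Y$ we have $\bar L(W\cup\{x\})=1$ or $\bar U((W\cup Y)\setminus\{x\})=0$.
\end{lemma}

\begin{proof}
Call a low element $L'$ \emph{thin} if $\bar L'(W\cup\{x\})=0$ for all $x\in Y$. Call $m\in\mathcal M$ \emph{fat} if $\bar m((W\cup Y)\setminus\{x\})=1$ for all $x\in Y$. We claim:
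\[
\text{if $m$ is fat, $L'$ is thin and $x\in X\setminus W$, then } m\not\le x\vee L'.
\]
If $x\notin Y$, then $x\vee L'$ is itself thin, so we may assume $x\in Y$. Take a counterexample with $m$ of least rank. As $m$ is fat, $N_m$ contains some $y\in(W\cup Y)\setminus\{x\}$. Put $V=y\wedge m^\circ\le x\vee L'$. No meetand of $V$ is below $x\vee L'$: for $y$ this follows from thinness, and the others are fat and of smaller rank. So $V\le L'$ by (W) and the primeness of $x$.

Take $j\le L'$ from Lemma~\ref{lem:low}(c). Since $j$ is thin, there is $x'\in S_j\setminus(W\cup\{y\})$. Some meetand of $V$ is below $x'\vee j^\circ$, and it is not $y$. This is a counterexample of smaller rank, which proves the claim.

If the lemma fails, then $L$ is thin and $U$ is a meet of fat elements. By the claim none of them is below $L$. Lemma~\ref{lem:low}(c) gives a thin $j\le L$, and for $x\in S_j\setminus W$ it puts one of them below $x\vee j^\circ$. This contradicts the claim.
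\end{proof}

\subsection{Nested elements}

A \emph{word} $\gamma$ is a sequence of distinct generators, each marked $\vee$ or $\wedge$. For a generator $s$ not in $\gamma$, define $\gamma(s)$ by
\[
\emptyset(s)=s,\qquad(\gamma z^\vee)(s)=\gamma(z)\vee\gamma(s),\qquad(\gamma z^\wedge)(s)=\gamma(z)\wedge\gamma(s).
\]
This finite family is self-dual and contains all meets of generators. If $\gamma$ has letters $z_1,\dots,z_k$ with marks $*_1,\dots,*_k$, then $\overline{\gamma(s)}$ is the Boolean function $z_1*_1(z_2*_2(\cdots(z_k*_ks)))$.

We approximate $\gamma(s)$ by elements $\gamma_i(s)$, $i\ge0$. Let $p_\gamma(s)$ be the meet of $s$ and the letters marked $\wedge$. If no letter is marked $\vee$, put $d_\gamma=0$ and $\gamma_i(s)=\gamma(s)=p_\gamma(s)$. Otherwise write $\gamma=\gamma'z^\vee\gamma''$, where $z$ is the last letter marked $\vee$. Let $S$ consist of $s$ and the letters of $\gamma''$, and put $d_\gamma=\gamma'(z)$. Then $\gamma(s)=\bigwedge_{t\in S}(d_\gamma\vee\gamma'(t))$, and $d_{\gamma'}\le d_\gamma$. Define
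\[
\gamma_0(s)=d_\gamma\vee p_\gamma(s),\qquad\gamma_{i+1}(s)=\bigwedge_{t\in S}\bigl(d_\gamma\vee\gamma'_i(t)\bigr).
\]
Then $\gamma_i(s)=\gamma(s)$ as soon as $i$ reaches the number of letters marked $\vee$.

\begin{lemma}\label{lem:nested}
Each $\gamma_i(s)$ is compact, and $\gamma_i(s)\Rightarrow\gamma_{i+1}(s)$.
\end{lemma}

\begin{proof}
The second statement is trivial if no letter is marked $\vee$. Otherwise, for $i=0$ it is Lemma~\ref{lem:dist}, with $d=d_\gamma$ and $W$ the set of letters of $\gamma'$ marked $\wedge$. For $i>0$ it follows from Lemma~\ref{lem:meets} by induction on $\gamma$.

For compactness, say that $w\ge d$ \emph{splits over} $d$ if the set $I=\{y:w\not\le y\vee d\}$ is empty or has a greatest element. We have $\{y:w\not\le y\}=\{y:d\not\le y\}\cup I$. So an element that splits over a compact element is compact. Meets of generators split over $0$, by (F1). If $w$ splits over $d'$ and $d'\le d$, then $d\vee w$ splits over $d$. It remains to prove:
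\[
\text{if $d$ is compact and $w_1,\dots,w_r$ split over $d$, then so does $w=\textstyle\bigwedge w_k$.}
\]
Induction on $\gamma$ then shows that $d_\gamma$ is compact and that every $\gamma_i(s)$ splits over it.

Suppose that the set $I$ for $w$ is nonempty. It is contained in the corresponding set for $w_k$, whose greatest element $\kappa_k$ satisfies $\kappa_k\ge d$ and $\kappa_k\not\ge w_k$. By (W), $I$ is closed under joins. Let $\{y:d\not\le y\}$ be the union of the ideals generated by $m_1,\dots,m_e$. Each $m_l\wedge\bigwedge\kappa_k$ lies in $I$, again by (W). Let $\kappa\in I$ be the join of these elements, the generators in $I$, and $0$.

We show by induction on terms that every $y\in I$ is below $\kappa$. Only the case $y=y_1\wedge y_2$ needs comment. If $y\not\ge d$, then $y$ is below some $m_l\wedge\bigwedge\kappa_k$. If $y\ge d$, then some $y_l$ is not above $w$, and since $y_l\ge d$ it lies in $I$.
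\end{proof}

\subsection{Theorem C}

\begin{lettered}\label{thm:C}
One can compute from $n$ a bounded quotient $\pi\colon F\to B$, with each generator alone in its class, that has the following property. If $U\le L$, where $U$ is cocompact, $L$ is compact and $\pi(U)=\pi(L)$, then their class has only one element.
\end{lettered}

\begin{proof}
By Lemma~\ref{lem:nested} and its dual, some bounded quotient makes all the $\gamma_i(s)$ low and all their duals high. A search finds one. Each $\gamma(s)$, and in particular each generator, is then alone in its class.

Let $U\le L$ with $\pi(U)=\pi(L)$. Any $\gamma_i(s)$ below $L$ is then below $U$. In particular $\bar U=\bar L$; call this function $f$.

\emph{The function $f$ is $\overline{\gamma(s)}$ for some $\gamma$ and $s$.} We build $\gamma$ letter by letter. Let $W$ be the set of letters marked $\wedge$ so far, $Y$ the set of unused generators, and $g(S)=f(W\cup S)$ for $S\subseteq Y$. We maintain that $g$ is nonconstant and that $f=z_1*_1(\cdots(z_k*_kg))$. Lemma~\ref{lem:generator} gives $x\in Y$ with $x\le g$ or $g\le x$. If $g=x$, stop with $s=x$. If $x<g$, append $x^\vee$, and if $g<x$, append $x^\wedge$. Both conditions persist, so the process stops.

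\emph{If $\overline{\gamma(s)}\le f$, then $\gamma(s)\le U$.} We induct on $\gamma$. We have $p_\gamma(s)\le U$ directly, and $d_\gamma\le U$ by induction, so $\gamma_0(s)\le U$. If $\gamma_i(s)\le U$, then $\gamma_{i+1}(s)\le L$ by Lemma~\ref{lem:nested}, and hence $\gamma_{i+1}(s)\le U$. Eventually we reach $\gamma(s)$.

Now take $\gamma$ and $s$ with $\overline{\gamma(s)}=f$. The last statement and its dual give $\gamma(s)\le U\le L\le\gamma(s)$.
\end{proof}

From now on $\pi$, $B$, $\beta$ and $\alpha$ refer to this quotient.

\begin{corollary}\label{cor:markers}
Given a bounded quotient $\pi_1$ refining $\pi$ and a finite set of at least two \emph{colors}, one can compute for each color $i$ order-preserving maps $\beta^i\le\alpha^i$ from $B$ to $F$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\pi_1\beta^i=\pi_1\beta$ and $\pi_1\alpha^i=\pi_1\alpha$;
\item $\beta^i(b)\not\le\alpha^j(b)$ whenever $i\ne j$ and the class of $b$ has more than one element.
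\end{enumerate}
\end{corollary}

\begin{proof}
Run through the pairs $(b,i)$, keeping a current bounded quotient $\rho$, initially $\pi_1$. If the class of $b$ is a singleton, let $u^i_b=v^i_b$ be its element. Otherwise let $U$ be the top of the $\rho$-class of $\beta(b)$, and $L$ the bottom of the $\rho$-class of $\alpha(b)$. Theorem~\ref{thm:C} gives $U\not\le L$. By (B3), refine $\rho$ to $\rho'$ with $\rho'(U)\not\le\rho'(L)$. Let $u^i_b$ be the bottom of the $\rho'$-class of $U$ and $v^i_b$ the top of the $\rho'$-class of $L$. Then $u^i_b\not\le v^i_b$, while $\rho(u^i_b)=\rho(\beta(b))$ and $\rho(v^i_b)=\rho(\alpha(b))$. Continue with $\rho'$.

We claim that $u^i_b\le v^j_{b'}$ if $b\le b'$ and $(b,i)\ne(b',j)$. Suppose $u^i_b$ was chosen first. It is low for the quotient $\rho$ in force when $v^j_{b'}$ is chosen, and $\rho(u^i_b)\le\rho(\alpha(b'))=\rho(v^j_{b'})$. This gives the claim, and the other order is dual. Now put
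\[
\beta^i(b)=\bigvee_{b'\le b}u^i_{b'},\qquad\alpha^i(b)=\bigwedge_{b'\ge b}\ \bigwedge_{j\ne i}v^j_{b'} .\qedhere
\]
\end{proof}

\section{Between a lower and an upper map}\label{sec:between}

Fix a finite set $P$ with $X\subseteq P\subseteq F$, and let $T$ be its closure under children. The letters $p,q$ now denote members of $P$. A \emph{lower map} is an order-preserving map $\lambda\colon P\to F$ that fixes the generators and satisfies $\lambda(p)=\lambda(q)\vee\lambda(q')$ whenever $p=q\vee q'$ with $p,q,q'\in P$. \emph{Upper maps} are defined dually.

\begin{proposition}\label{prop:between}
Let $\lambda\le\mu$ be a lower and an upper map with values of depth at most $N$. Then there is $\sigma$ with $\lambda\le\sigma\le\mu$ that is both a lower and an upper map and has values of depth at most $N+4^{|P|}$.
\end{proposition}

\begin{proof}
The \emph{cut} of $t\in T$ is the pair of sets $\{p:p\le t\}$ and $\{p:p\ge t\}$. Choose a shortest representative of each cut, and list the representatives by nondecreasing length. Write $s\preceq t$ if $s\le p\le t$ for some $p\in P$; this depends only on the cuts.

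We define $g(t)$ along the list, and give every other element of $T$ the value of its representative. For a generator let $g(x)=x$. For a join $t$ with children $t_k$ let
\[
g(t)=\bigvee_k g(t_k)\vee\bigvee\{g(s):s\text{ is earlier},\ s\preceq t\}\vee\bigvee_{p\le t}\lambda(p).
\]
For a meet use the dual formula, with $\mu$. The depth bound is clear. We prove three statements by induction along the list.

(i) \emph{If $p\le t$ then $\lambda(p)\le g(t)$, and if $t\le q$ then $g(t)\le\mu(q)$.} For generators this holds because $\lambda$ and $\mu$ fix them. For a join the first part holds by definition. For the second, each joinand is below $\mu(q)$, by induction or because $\lambda(p)\le\mu(p)\le\mu(q)$. Meets are dual.

(ii) \emph{If $s\preceq t$ then $g(s)\le g(t)$.} We induct on the later of the two, which by duality we take to be $t$. If $t$ is a generator, then $s=t$. If $t$ is a join, use the definition. If $t$ is a meet, each meetand of $g(t)$ is either $g(t')$, with $t'$ earlier and $s\preceq t'$, or $\mu(q)$ with $s\le q$. Use induction and (i).

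(iii) \emph{If $t\le p=q\vee q'$, then $g(t)\le g(q)\vee g(q')$.} If $t\le q$ or $t\le q'$, use (ii). Otherwise $t$ is not a generator. If it is a meet, (W) puts a child below $p$, and induction applies. If it is a join, induction applies to the joinands $g(t_k)$ and $g(s)$. The remaining joinands are below $\lambda(p)=\lambda(q)\vee\lambda(q')$, so (i) applies.

By (i)--(iii) and the dual of (iii), the restriction of $g$ to $P$ is the required map.
\end{proof}

\section{Small copies, and the algorithm}\label{sec:small}

\begin{lettered}\label{thm:D}
There is a computable function $N(n,k)$ with the following property. If $X\subseteq P\subseteq F$ and $|P|\le k$, there is an order embedding $\sigma\colon P\to F$ that fixes the generators, preserves every binary join and meet of members of $P$ that lies in $P$, and has values of depth at most $N(n,k)$.
\end{lettered}

By Proposition~\ref{prop:between}, it suffices to find a lower map $\lambda$ and an upper map $\mu\ge\lambda$, of computably bounded depth, such that $\lambda(p)\not\le\mu(q)$ whenever $p\not\le q$. We build them in three layers. The lower layer produces $\lambda$, the upper layer produces $\mu$, and the middle layer supplies elements $y_p$ with $\lambda(p)\le y_p\le\mu(p)$.

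\subsection{Types}

Let $\theta$ identify two elements of $F$ if they lie above the same, and below the same, subterms of the canonical forms of the $\beta(b)$ and $\alpha(b)$. By (F1), whether such a subterm lies above or below $u\vee v$ or $u\wedge v$ is determined recursively by the corresponding data for $u$ and $v$. So $\theta$ is a congruence of finite index, and it refines $\ker\pi$.

Number the elements of $B$ from $1$ to $h$, with larger elements getting larger numbers. For each $t\in T$ introduce three \emph{points} $t^-,t^0,t^+$, called lower, middle and upper. Their \emph{levels} $\ell$ are $0$, the number of $\pi(t)$, and $h+1$. Points are compared, joined and met as elements of $F$. The children of a point are taken in its own layer.

By recursion on the level, define the \emph{type} of a point $t$ to be
\[
\tau(t)=\bigl(\ell(t),\ t/\theta,\ \text{the cut of }t,\ \{\tau(s):\ell(s)<\ell(t),\ s\not\le t\}\bigr).
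\]
The number of types is at most some $K$ computable from $n$ and $k$. For a type $c$, the expressions $\ell(c)$, $\pi(c)$, $p\le c$ and $c\le p$ have the obvious meanings. Write $c\rhd d$ if there are points $s\not\le t$ of types $c$ and $d$. The last component of a type gives:
\begin{equation}\tag{$*$}
\begin{gathered}
\text{if $c\rhd d$ and $\ell(c)<\ell(d)$, then for \emph{every} point $t$ of type $d$}\\
\text{there is a point $s\not\le t$ of type $c$.}
\end{gathered}
\end{equation}

\subsection{Trees}

A \emph{tree} is a term whose nodes carry types, built as follows. A \emph{leaf} is a generator $x$ with the type of $x^-$, $x^0$ or $x^+$. A \emph{join gate} of type $c$ has a finite nonempty set of trees as its children. We require that some point of type $c$ be the join of a set of points whose types are exactly those of the children. We fix such a point and call it the \emph{witness} of the gate. \emph{Meet gates} are dual.

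A tree $g$ takes its type $\tau(g)$, its level $\ell(g)$ and its class $\pi(g)$ from its root. It names an element $|g|\in F$, and by induction $|g|$ is $\theta$-equivalent to the points of type $\tau(g)$. A tree is \emph{pure} if all its nodes lie in one layer. Let $\delta_r(g)$ be the largest number of nodes on a downward path in $g$, starting anywhere, all of whose nodes have level at least $r$.

For each type $c$ define a pure tree $f_c$ from a shortest point $t$ of that type. It is a leaf if $t$ is a generator. Otherwise it is a gate with the operation of $t$ and children $f_{\tau(t_l)}$, where the $t_l$ are the children of $t$. No type repeats along a path, so paths in $f_c$ have at most $K$ nodes.

Next, for a lower or middle type $c$ and a tree $g$ with $c\rhd\tau(g)$, we define a pure tree $E(c,g)$ of type $c$. Its purpose is to avoid lying below $g$.

\begin{enumerate}[label=(E\arabic*),start=0]
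\item If $\pi(c)\not\le\pi(g)$ or $\ell(c)\ge\ell(g)$, let $E(c,g)=f_c$.
\end{enumerate}
This covers the case that $g$ is a leaf, since a generator is alone in its class. In the remaining cases let $t$ be the witness of $g$. By $(*)$ there is a point $s\not\le t$ of type $c$; choose a shortest one. It is not a generator, because $\pi(s)\le\pi(t)$. Let its children be the $s_l$.
\begin{enumerate}[label=(E\arabic*)]
\item If $g$ is a meet gate, then $c\rhd\tau(g')$ for some child $g'$. Let $E(c,g)=E(c,g')$.
\item If $g$ is a join gate and $s$ is a join, choose $s_l\not\le t$. Let $E(c,g)$ be the join gate of type $c$ with children $E(\tau(s_l),g)$ and $f_c$.
\item If $g$ is a join gate and $s$ is a meet, then $s_l\not\le t$ for all $l$, and $c\rhd\tau(g')$ for all children $g'$ of $g$. Let $J_l$ be the join gate of type $\tau(s_l)$ whose children are $E(\tau(s_l),g)$ and all the $E(c,g')$. Let $E(c,g)$ be the meet gate of type $c$ with children $J_l$.
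\end{enumerate}
The equations $s=s_l\vee s$ in (E2), and $s_l=s_l\vee s$ and $s=\bigwedge s_l$ in (E3), show that these are gates. The recursion terminates, because each call either passes to a child of $g$, or keeps $g$ and ends in (E0) or has a shorter $s$.

\begin{lemma}\label{lem:height}
$\delta_r(E(c,g))\le 2K\,\delta_{r+1}(g)+K+1$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Consider a path whose nodes have level at least $r$. It consists of roots of trees $E(c',g')$ made by (E2) or (E3), possibly interleaved with gates $J_l$, followed by at most $K$ nodes of some $f_{c''}$. As (E0) did not apply, $\ell(g')>\ell(c')\ge r$. The same bound holds for the meet gates that (E1) skips between one $g'$ and the next. So the nodes $g'$ lie along a path in $g$ whose levels are at least $r+1$. While $g'$ stays fixed the point $s$ gets shorter, so the types $c'$ are distinct. Hence there are at most $K\delta_{r+1}(g)$ roots, and at most one more gate $J_l$ than roots.
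\end{proof}

\subsection{The three layers}

Put $D_{h+1}=0$, and for $r=h,\dots,0$ put
\[
D_r=2K(D_{r+1}+K+2)+K+1 .
\]
Let $\mathcal G$ be the set of pure middle trees with $\delta_r\le D_r$ for $1\le r\le h$. Let $\mathcal H$ be the set of pure lower trees with $\delta_0\le D_0$. Both sets are finite, are closed under subtrees, and contain the trees $f_c$ of their layer.

Assign two colors to each pair $(p,\epsilon)\in P\times\{1,2\}$, all distinct. A member of $\mathcal G$ may be \emph{painted}, as a whole, with one color. Let $\mathbf z_{p,\epsilon}$ be the join gate of type $\tau(p^+)$ whose children are all the members of $\mathcal G$ of type $\tau(p^0)$, each painted once with each color of $(p,\epsilon)$. Let $\mathbf y_p$ be the meet gate of type $\tau(p^+)$ with children $\mathbf z_{p,1}$ and $\mathbf z_{p,2}$.

For a pure lower tree $g$, form $\hat g$ by giving each meet gate of type $c$ the extra children $\mathbf y_p$ with $c\le p$. For a pure upper tree $g$, form $\hat g$ by giving each join gate of type $d$ the extra children $\mathbf y_p$ with $p\le d$. The results are again trees.

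An \emph{opponent} is a subtree of some $\hat f_d$ with $d$ upper. A \emph{pruned opponent} is obtained from an opponent by deleting one of the two children from some, possibly none, of its gates $\mathbf y_p$. A pruned opponent $g$ has $\delta_r(g)\le D_r+K+2$ for $1\le r\le h+1$. So Lemma~\ref{lem:height} gives
\begin{equation}\tag{$**$}
E(c,g)\in\mathcal G\ \text{ if $c$ is middle},\qquad E(c,g)\in\mathcal H\ \text{ if $c$ is lower}.
\end{equation}
Thus $\mathcal G$ contains a reply to every opponent, although the opponents are themselves built from $\mathcal G$.

Every tree we use has at most $D=D_0+D_1+K+2$ nodes on each path. By (B3), choose a bounded quotient $\pi_1$ refining $\pi$ that preserves every non-inequality among the elements of depth at most $D$, the $\beta(b)$ and the $\alpha(b)$. Take maps $\beta^i,\alpha^i$ from Corollary~\ref{cor:markers} for $4k$ colors. These choices depend only on $n$ and $k$.

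Define the \emph{value} $[g]$ like $|g|$, with one change at each gate of color $i$ and class $b$: a join gate gets the extra joinand $\beta^i(b)$, and a meet gate gets the extra meetand $\alpha^i(b)$. Put $y_p=[\mathbf y_p]$ and $z_{p,\epsilon}=[\mathbf z_{p,\epsilon}]$. For painted members of $\mathcal G$, pruned opponents, and trees $\hat g$ with $g\in\mathcal H$, the following hold.

\begin{enumerate}[label=(V\arabic*)]
\item $\pi_1([g])=\pi_1(|g|)$. Indeed, $\pi_1$ identifies the extra terms with $\beta(b)$ and $\alpha(b)$, which would change nothing.
\item If $g$ is painted with $i$ and has class $b$, then $\beta^i(b)\le[g]\le\alpha^i(b)$. This follows by induction, since $\beta^i\le\alpha^i$ are order-preserving.
\item If $\tau(g)\rhd\tau(g')$, then $[g]\not\le\beta^i(\pi(g'))$ and $\alpha^i(\pi(g))\not\le[g']$ for every color $i$. Indeed, points $s\not\le t$ of these types satisfy $s\not\le\beta(\pi(t))$ and $\alpha(\pi(s))\not\le t$. By $\theta$-equivalence the same holds for $|g|$ and $|g'|$, and $\pi_1$ preserves these non-inequalities.
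\item If $g\in\mathcal H$ and $\tau(g)\le p$, then $[\hat g]\le y_p$. Dually, if $d$ is upper and $p\le d$, then $y_p\le[\hat f_d]$. For the first statement use induction at join gates and the definition at meet gates. At a leaf, use that the generator is alone in its class and that $\pi(y_p)=\pi(p)$.
\end{enumerate}

\subsection{The non-inequalities}

\begin{lemma}\label{lem:escape}
Let $c\rhd\tau(g)$.
\begin{enumerate}[label=(\alph*)]
\item If $c$ is middle, $g$ is a pruned opponent, and the color $i$ does not occur in $g$, then the value of $E(c,g)$ painted with $i$ is not below $[g]$.
\item If $c$ is lower and $g$ is an opponent, then $[\widehat{E(c,g)}]\not\le[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e(c,g)$ for the value in question. We prove (a) and then (b), each by induction along the definition of $E$. The two inductions differ only where indicated.

In case (E0), if $\pi(c)\not\le\pi(g)$, use (V1). Otherwise $\ell(c)\ge\ell(g)$. Then we are in part (a), $g$ is a middle tree of some color $j\ne i$, and $\pi(c)=\pi(g)=b$. The class of $b$ is not a singleton, since $c\rhd\tau(g)$. By (V2) we have $e(c,g)\ge\beta^i(b)$ and $[g]\le\alpha^j(b)$. Corollary~\ref{cor:markers}(b) finishes this case.

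In case (E1) we have $[g]\le[g']$, and in case (E2) we have $e(c,g)\ge e(\tau(s_l),g)$. Induction applies in both.

In case (E3), $e(c,g)$ is the meet of the values of the $J_l$ and some \emph{extra meetands}. These are $\alpha^i(\pi(c))$ in part (a), and the $z_{p,\epsilon}$ with $c\le p$ in part (b). The element $[g]$ is the join of the values $[g']$ of its children and possibly one element $\beta^j(\pi(g))$. We exclude each alternative in (W).

The value of $J_l$ is above $e(\tau(s_l),g)$, so it is not below $[g]$. The element $e(c,g')$ is below the value of each $J_l$, and it is below the extra meetands by (V2) or (V4). Hence $e(c,g)\ge e(c,g')$, and so $e(c,g)\not\le[g']$. By (V3), $e(c,g)\not\le\beta^j(\pi(g))$ and $\alpha^i(\pi(c))\not\le[g]$. This proves (a).

For (b) it remains to show that $z_{p,\epsilon}\not\le[g]$ when $c\le p$. Since $s\le p$ and $s\not\le t$, we have $p\not\le t$, and so $\tau(p^0)\rhd\tau(g)$. We find a color $i$ of $(p,\epsilon)$ and a pruned opponent $g^*$ that omits $i$, has the type of $g$, and satisfies $[g]\le[g^*]$. There are three kinds of join gate to consider.
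\begin{itemize}
\item If $g$ is painted, take $g^*=g$ and a color of $(p,\epsilon)$ other than that of $g$.
\item If $g=\mathbf z_{q,\epsilon'}$, then $q\ne p$ because $p\not\le t$. Take $g^*=g$ and either color.
\item If $g$ is a gate of some $f_d$, take either color and delete $\mathbf z_{p,\epsilon}$ from every occurrence of $\mathbf y_p$ in $g$.
\end{itemize}
By $(**)$, the tree $E(\tau(p^0),g^*)$ painted with $i$ is a child of $\mathbf z_{p,\epsilon}$. By (a), its value is not below $[g^*]$. Hence $z_{p,\epsilon}\not\le[g]$.
\end{proof}

\subsection{Theorems D and A}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put
\[
\lambda(p)=\bigvee\{[\hat g]:g\in\mathcal H,\ \tau(g)\le p\},\qquad
\mu(p)=\bigwedge\{[\hat f_d]:d\text{ upper},\ p\le d\}.
\]
Both maps preserve order, and $\lambda(p)\le y_p\le\mu(p)$ by (V4). The leaves give $x\le\lambda(x)$ and $\mu(x)\le x$, so both maps fix the generators.

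Let $p=q\vee q'$. We show by induction on $g\in\mathcal H$ that $\tau(g)\le p$ implies $[\hat g]\le\lambda(q)\vee\lambda(q')$. This is clear if $\tau(g)\le q$ or $\tau(g)\le q'$, which covers leaves. Otherwise all the children of a join gate have type below $p$, and by (W) so does some child of a meet gate. Thus $\lambda$ is a lower map. Dually $\mu$ is an upper map.

If $p\not\le q$, put $c=\tau(p^-)$ and $g=\hat f_{\tau(q^+)}$. Then $\lambda(p)\ge[\widehat{E(c,g)}]$ by $(**)$, and $\mu(q)\le[g]$. So $\lambda(p)\not\le\mu(q)$ by Lemma~\ref{lem:escape}(b).

The depths of the values of $\lambda$ and $\mu$ exceed those of the $\beta^i(b)$ and $\alpha^i(b)$ by at most $D+1$. This bound is computable from $n$ and $k$. Now apply Proposition~\ref{prop:between}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $|X|\le2$ the lattice is finite, so suppose first that $3\le n=|X|<\infty$. Write the given existential sentence with binary operations, and let $k$ be $n$ plus the number of its subterms. If the sentence has witnesses, let $P$ consist of $X$ and the values of these subterms. The map of Theorem~\ref{thm:D} sends the witnesses to witnesses of depth at most $N(n,k)$. So it suffices to test the finitely many tuples of that depth by Whitman's algorithm.

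Now let $X$ be infinite, and let $X_0$ be the finite set of constants in the sentence. Choose three further generators $x,y,z$. Any witnesses lie in $\FL(X_0\cup Y)$ for some finite $Y$ disjoint from $X_0$ with $|Y|\ge2$. Choose a free family indexed by $Y$ in $\FL(\{x,y,z\})$. Together with $X_0$ it satisfies the condition in (F3). For members of $X_0$ this is primeness. For the others, send $X_0$ to the bottom or the top of $\FL(\{x,y,z\})$. Thus $\FL(X_0\cup Y)$ embeds in $\FL(X_0\cup\{x,y,z\})$ over $X_0$. The sentence therefore holds in $\FL(X)$ exactly when it holds in this lattice of finite rank.
\end{proof}

\begin{corollary}
For $\FL(n)$ it is decidable:
\begin{enumerate}[label=(\alph*)]
\item whether two polynomials, in any number of variables, define the same function;
\item whether a given finite lattice or ordered set embeds in a given interval;
\item whether some self-embedding, or some proper self-embedding, carries one given tuple to another.
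\end{enumerate}
In particular, one can decide whether a given self-embedding of $\FL(3)$ is rigid in the sense of \cite{DF}, that is, whether no proper self-embedding fixes its image pointwise.
\end{corollary}

\begin{proof}
Each statement or its negation is existential. In (c) the unknowns are the images of the generators. Injectivity is quantifier-free by (F3). An endomorphism is onto exactly when every generator is among these images, since generators are join and meet irreducible.
\end{proof}

\section{Two blocks of quantifiers}\label{sec:two}

A \emph{tiling system} is a finite set $\mathcal T$ with two binary relations $H_1,H_2$. It is \emph{periodic} if, for some $N$, the torus $(\mathbb Z/N)^2$ can be labeled by $\mathcal T$ so that the labels of $v$ and $v+e_k$ are always related by $H_k$. Here $e_1,e_2$ are the unit vectors. Periodicity is undecidable, by a theorem of Gurevich and Koryakov \cite{GK}. We reduce it to the $\exists\forall$-theory of $\FL(X)$, for any $|X|\ge3$.

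The reduction rests on an \emph{existential} definition of canonical joinands. Let $\CJ(u,y)$ be the formula
\[
\exists u',u'',r\quad u=u'\wedge u'',\quad u'\not\le y,\quad u''\not\le y,\quad y=u\vee r,\quad r\ne y,
\]
and let $\CM(m,u)$ be its dual.

\begin{lemma}\label{lem:cj}
If $y$ is a proper join, then $\CJ(u,y)$ holds exactly when $u$ is a canonical joinand of $y$ that is not a generator. The dual holds for $\CM$.
\end{lemma}

\begin{proof}
Assume $\CJ(u,y)$. By (W), $u$ is below a canonical joinand of $y$. By (F2) and $r\ne y$, it is also above one. The joinands form an antichain, so $u$ is one of them, and it is a proper meet.

Conversely, let $u'$ be one canonical meetand of $u$, let $u''$ be the meet of the others, and let $r$ be the join of the other joinands of $y$. Then $r\neq y$, and no meetand of $u$ is below $y$. If $u''\le y$, then (W) puts $u''$ below a joinand of $y$, which must be $u$. This makes $u'$ redundant, a contradiction.
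\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $i$ range over $\mathbb Z/2$, $k$ over $\{1,2\}$, and $\tau$ over $\mathcal T$. Our sentence asserts that there are elements $y_i,z_i,w_k',w_k'',c_{\tau,i}$ satisfying (1)--(5) below. We write $w_k=w_k'\vee w_k''$, and $R^i_k(u,u')$ for the existential formula
\[
\CJ(u,y_i),\quad\CJ(u',y_{i+1}),\quad\exists m\ \bigl(\CM(m,u),\ m\le w_k,\ m\wedge z_{i+1}\le u'\bigr).
\]
\begin{enumerate}[label=(\arabic*)]
\item Each $y_i$ is a proper join, $z_i\not\le y_i$, and $\CJ(u,y_0)$ holds for some $u$.
\item If $\CJ(u,y_i)$, then $u\le w_k$, $u\not\le w_k'$ and $u\not\le w_k''$ for both $k$, and $u\le c_{\tau,i}$ for some $\tau$.
\item If $\CJ(u,y_i)$, $\CM(m,u)$ and $m\le w_k$, then $m\not\le y_{i+1}$ and $m\wedge z_{i+1}\le y_{i+1}$.
\item If $R^i_1(u,u_1)$, $R^{i+1}_2(u_1,u_3)$, $R^i_2(u,u_2)$ and $R^{i+1}_1(u_2,u_4)$, then $u_3=u_4$.
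\item If $R^i_k(u,u')$, $u\le c_{\tau,i}$ and $u'\le c_{\tau',i+1}$, then $(\tau,\tau')\in H_k$.
\end{enumerate}
Condition (1) is existential. The others have existential hypotheses and quantifier-free conclusions, so they are universal. The sentence is therefore $\exists\forall$.

\emph{If the sentence holds, the system is periodic.} By Lemma~\ref{lem:cj}, the set $V=\{(i,u):\CJ(u,y_i)\}$ is finite, and it is nonempty by (1). Let $(i,u)\in V$. By (2) and (W), some canonical meetand $m$ of $u$ is below $w_k$. It is not a generator, as it is below neither $w_k'$ nor $w_k''$. By (1), (3) and (W), $m\wedge z_{i+1}$ is below a canonical joinand $u'$ of $y_{i+1}$. This joinand is not a generator, as it is above neither $m$ nor $z_{i+1}$. So $R^i_k(u,u')$ holds.

Choosing such a $u'$ for each member of $V$ gives maps $g_1,g_2\colon V\to V$, and they commute by (4). Label $V$ by tiles using (2), fix $v_0\in V$, and give $(a,b)\in\mathbb N^2$ the label of $g_1^ag_2^b(v_0)$. By (5) this labeling respects $H_1$ and $H_2$. The powers of $g_1$ and $g_2$ are eventually periodic, so we obtain a tiling of a torus.

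\emph{If the system is periodic, the sentence holds.} Take a tiling of $(\mathbb Z/N)^2$ with $N$ even and $N\geq 4$. The parity of a vertex is the sum of its coordinates modulo $2$. Work first in the free lattice on generators $z_0,z_1,a_1,a_2$ and $x_v$, one for each vertex $v$. For $v$ of parity $i$ put
\[
m_{v,k}=z_i\vee a_k\vee x_{v+e_k},\qquad s_v=z_{i+1}\vee a_1\vee a_2\vee x_v,\qquad u_v=s_v\wedge m_{v,1}\wedge m_{v,2}.
\]
Let $y_i$ be the join of the $u_v$ of parity $i$. Put $w_k'=z_0\vee z_1\vee\bigvee_v x_v$ and $w_k''=a_k$. Let $c_{\tau,i}$ be the join of $z_{i+1},a_1,a_2$ and the $x_v$ with $v$ labeled $\tau$.

By (F1), a meet of joins of generators is below a join of generators only if one of its meetands is. It follows that the $u_v$ of each parity form an antichain and that no $u_v$ is below a generator. Also no generator is below any $u_v$, and hence none is below $y_i$. So by (F2) the given forms of $u_v$ and $y_i$ are canonical. For $v$ of parity $i$ and $v'$ of parity $i+1$ we have:
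\begin{itemize}
\item $m_{v,k}$ is the only meetand of $u_v$ below $w_k$, and $u_v$ is below neither $w_k'$ nor $w_k''$;
\item $m_{v,k}\wedge z_{i+1}\le u_{v'}$ exactly when $m_{v,k}\le s_{v'}$, that is, when $v'=v+e_k$;
\item $u_v\le c_{\tau,i}$ exactly when $v$ is labeled $\tau$.
\end{itemize}

Now embed this lattice in $\FL(X)$, using (F3). By (F4), the canonical joinands of the image of $y_i$ are exactly the images of its joinands $u_v$. Likewise the canonical meetands of the image of $u_v$ are the images of its three meetands. None of these images is a generator. By Lemma~\ref{lem:cj}, $R^i_k$ therefore describes exactly the steps $v\mapsto v+e_k$ from vertices of parity $i$, and (1)--(5) hold.
\end{proof}

\section{Remarks and questions}\label{sec:questions}

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \textbf{The cost.} The bound $K$ on the number of types is a tower of exponentials whose height grows with $|B|$, and we have not tried to improve it. What is the complexity of the existential theory of $\FL(3)$ with constants?

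\item \textbf{Other fragments.} By negation, Theorems~\ref{thm:A} and~\ref{thm:B} also show that the universal theory with constants is decidable and that the $\forall\exists$-theory is not. The proof of Theorem~\ref{thm:B} relies on inequations. Is the positive theory of $\FL(n)$ decidable, as it is for free groups \cite{Mak2}?

\item \textbf{Other lattices.} Section~\ref{sec:structure} uses the free generators throughout. Does Theorem~\ref{thm:A} extend to finitely generated projective lattices, or to finitely presented lattices?

\item \textbf{Fixed sublattices.} The questions in \cite{DF} about the fixed sublattice of a self-embedding apply that embedding to an unknown. They are not existential questions in our sense, and Theorem~\ref{thm:A} does not answer them.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Day} A. Day, \emph{Splitting lattices generate all lattices}, Algebra Universalis \textbf{7} (1977), 163--169.

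\bibitem{DF} W. DeMeo and R. Freese, \emph{No free lattice contains an infinite ascending chain of copies of FL(3)}, arXiv:2611.18541 (2026).

\bibitem{FJN} R. Freese, J. Je\v{z}ek and J. B. Nation, \emph{Free lattices}, Math. Surveys Monogr. 42, Amer. Math. Soc., 1995.

\bibitem{FNproj} R. Freese and J. B. Nation, \emph{Projective lattices}, Pacific J. Math. \textbf{75} (1978), 93--106.

\bibitem{FN} R. Freese and J. B. Nation, \emph{Covers in free lattices}, Trans. Amer. Math. Soc. \textbf{288} (1985), 1--42.

\bibitem{GK} Yu. Sh. Gurevich and I. O. Koryakov, \emph{Remarks on Berger's paper on the domino problem}, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem{KM} O. Kharlampovich and A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra \textbf{302} (2006), 451--552.

\bibitem{Kos} A. Kostinsky, \emph{Projective lattices and bounded homomorphisms}, Pacific J. Math. \textbf{40} (1972), 111--119.

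\bibitem{Mak1} G. S. Makanin, \emph{Equations in a free group}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1199--1273.

\bibitem{Mak2} G. S. Makanin, \emph{Decidability of the universal and positive theories of a free group}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 735--749.

\bibitem{McK} R. McKenzie, \emph{Equational bases and nonmodular lattice varieties}, Trans. Amer. Math. Soc. \textbf{174} (1972), 1--43.

\bibitem{Nation} J. B. Nation, \emph{Finite sublattices of a free lattice}, Trans. Amer. Math. Soc. \textbf{269} (1982), 311--337.

\bibitem{NP2} J. B. Nation and G. Paolini, \emph{Elementary properties of free lattices II: Decidability of the universal theory}, arXiv:2504.09128 (2025).

\bibitem{NP3} J. B. Nation and G. Paolini, \emph{Elementary properties of free lattices III: Undecidability of the full theory}, arXiv:2511.13149 (2025).

\bibitem{Tschantz} S. T. Tschantz, \emph{Infinite intervals in free lattices}, Order \textbf{6} (1990), 367--388.

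\bibitem{W1} P. M. Whitman, \emph{Free lattices}, Ann. of Math. (2) \textbf{42} (1941), 325--330.

\end{thebibliography}

\end{document}
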